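# Scott complexities of scattered and of computable linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which Scott complexities are realized by countable scattered linear orders. In particular, a scattered order can have complexity $\Sigma_{\alpha+2}$ if and only if $\alpha$ is a successor ordinal and $\alpha\ge3$. This answers questions of Gonzalez–Rossegger and of Gonzalez–Harrison-Trainor–Ho. We also construct computable linear orders of Scott complexities $\Sigma_{\omega_1^{CK}+1}$ and $d\text{-}\Sigma_{\omega_1^{CK}+1}$, answering two further questions of Gonzalez and Rossegger.

## 1. Introduction

All structures and ordinals are countable, and $\lambda$ always denotes a limit ordinal. The classes $\Sigma_\alpha$ and $\Pi_\alpha$ are the usual classes of $L_{\omega_1\omega}$-formulas. A $d\text{-}\Sigma_\alpha$ formula is the conjunction of a $\Sigma_\alpha$ and a $\Pi_\alpha$ formula. The *Scott complexity* of a structure is the least of these classes that contains a Scott sentence for it. A linear order is *scattered* if $\mathbb Q$ does not embed in it.

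### Previous results

Alvir, Greenberg, Harrison-Trainor and Turetsky [AGHT] showed that the possible Scott complexities are $\Pi_\alpha$ for $\alpha\geq1$, $d\text{-}\Sigma_\alpha$ for successor $\alpha$, and $\Sigma_\alpha$ for successor $\alpha\ge3$. Gonzalez and Rossegger [GR] proved that no linear order has complexity $\Sigma_3$, and realized all the others by linear orders, except for $\Sigma_{\lambda+1}$. Gonzalez, Harrison-Trainor and Ho [GHH] supplied that last case. Two refinements of the classification, both posed in [GR], remained.

**Scattered orders.** The following was known.

* The ordinals $\omega^\gamma$ and $\omega^\gamma\cdot2$, for $\gamma\geq 1$, have complexities $\Pi_{2\gamma+1}$ and $d\text{-}\Sigma_{2\gamma+1}$ ([Ash]; see [AR, GR]).
* There are scattered orders of complexity $\Pi_\lambda$ [GR] and of complexity $\Sigma_{\lambda+1}$ [GHH].
* No scattered order has complexity $\Sigma_4$ (remarked in [GR], proved in [GHH]).

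Gonzalez and Rossegger ask which complexities scattered orders realize. The paper [GHH] asks whether they realize any $\Sigma_\alpha$ with $\alpha$ not of the form $\lambda+1$.

**Computable orders of high rank.** A computable structure of noncomputable Scott rank has one of five complexities [AGHT]:
$$\Pi_{\omega_1^{CK}},\quad \Pi_{\omega_1^{CK}+1},\quad \Sigma_{\omega_1^{CK}+1},\quad d\text{-}\Sigma_{\omega_1^{CK}+1},\quad \Pi_{\omega_1^{CK}+2}.$$
Building on [CGK] and [HIK], Gonzalez and Rossegger showed that computable linear orders realize the three $\Pi$ complexities. They asked about the other two. The construction in [GHH] gives computable orders of complexity $\Sigma_{\lambda+1}$ when $\lambda$ is computable.

### New results

We solve both problems.

**Theorem 1.** *The Scott complexities of infinite scattered linear orders are exactly:*

* *$\Pi_\alpha$ for $\alpha\ge3$;*
* *$d\text{-}\Sigma_\alpha$ for successor $\alpha\ge3$;*
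* *$\Sigma_\alpha$ for successor $\alpha\ge5$ not of the form $\lambda+2$.*

Thus scattered orders realize every complexity of an infinite linear order except $\Pi_2$, $d\text{-}\Sigma_2$, $\Sigma_4$ and the classes $\Sigma_{\lambda+2}$. The cases $\Sigma_{\alpha+2}$ with $\alpha\geq3$, both positive and negative, are new. Our construction also gives the successor $\Pi$ and $d\text{-}\Sigma$ cases not supplied by the ordinals above.

The exception at $\lambda+2$ comes from a theorem about arbitrary linear orders.

**Theorem 2.** *Suppose that a linear order has a $\Sigma_{\lambda+2}$ Scott sentence and has no nonempty convex subset $J$ with $J\cong J+J$. Then it has a $d\text{-}\Sigma_{\lambda+1}$ Scott sentence.*

**Theorem 3.** *There are computable linear orders of Scott complexities $\Sigma_{\omega_1^{CK}+1}$ and $d\text{-}\Sigma_{\omega_1^{CK}+1}$. Hence computable linear orders realize all five high Scott complexities.*

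Theorems 2, 1 and 3 are proved in Sections 3, 4 and 5 respectively.

## 2. Preliminaries

A *coloured order* is a linear order in which each point has exactly one of countably many colours, named by unary predicates. Orders without colours are called *pure*. We write $C\cdot k$ for the sum of $k$ copies of $C$. Open intervals may be empty and may have endpoints $\pm\infty$.

Put $(M,\bar a)\le_0(N,\bar b)$ if $\bar a\mapsto\bar b$ is a partial isomorphism. For $\alpha>0$, put $(M,\bar a)\le_\alpha(N,\bar b)$ if for all $\xi<\alpha$ and $\bar d\in N$ there is $\bar c\in M$ with $(N,\bar b\bar d)\le_\xi(M,\bar a\bar c)$. Write $\equiv_\alpha$ when both inequalities hold. The relation $\le_{\alpha+1}$ implies $\equiv_\alpha$. At a limit, both $\le_\lambda$ and $\equiv_\lambda$ mean "$\equiv_\delta$ for all $\delta<\lambda$".

The Scott rank $\mathrm{SR}(M)$ is the least $\alpha\ge1$ such that the automorphism orbit of every tuple is $\Sigma_\alpha$-definable. Put $\mathrm{pSR}(M)=\min_{\bar c}\mathrm{SR}(M,\bar c)$.

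We use the following standard facts. General references are [AK, M2].

**(F1)** (Karp.) $(M,\bar a)\le_\alpha(N,\bar b)$ if and only if every $\Pi_\alpha$ formula true of $\bar a$ is true of $\bar b$.

**(F2)** Ordered sums over any index order preserve $\le_\alpha$, also when finitely many points are named. If $\bar a\mapsto\bar b$ is a partial isomorphism, then $(M,\bar a)\le_\alpha(N,\bar b)$ if and only if each open interval cut out by $\bar a$ is $\le_\alpha$ the corresponding interval cut out by $\bar b$. An infinite pure order is $\le_1$ every pure order.

**(F3)** [M1, M2, AGHT] $M$ has a $\Pi_{\alpha+1}$ Scott sentence if and only if $\mathrm{SR}(M)\le\alpha$. It has a $\Sigma_{\alpha+2}$ Scott sentence if and only if $\mathrm{pSR}(M)\le\alpha$. If it has both a $\Sigma_{\alpha+1}$ and a $\Pi_{\alpha+1}$ Scott sentence, then it has a $d\text{-}\Sigma_\alpha$ one (A. Miller).

**(F4)** If $\mathrm{SR}(M,\bar c)\le\alpha$ and the orbit of $\bar c$ is $\Sigma_\alpha$-definable, then $\mathrm{SR}(M)\le\alpha$. To see this, quantify existentially over the orbit of $\bar c$.

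**(F5)** (Pull-back theorem [KMV], relativized.) Let $\Phi$ be a computable operator on a class of structures, with $A\cong B\iff\Phi(A)\cong\Phi(B)$. For $\alpha\ge1$ and each $\Sigma_\alpha$ or $\Pi_\alpha$ sentence $\varphi$, there is a sentence $\varphi^*$ of the same class with $A\models\varphi^*\iff\Phi(A)\models\varphi$.

Finally, if a $\Sigma_\lambda$ formula defines an orbit, then so does one of its disjuncts. The orbit is therefore $\Sigma_\delta$-definable for some $\delta<\lambda$.

## 3. The obstruction at $\lambda+2$

Fix $\lambda$. Call an order $M$ *atomic* if for every $\bar a\in M$ there is $\delta<\lambda$ such that $\bar a\equiv_\delta\bar b$ implies $\bar a\equiv_\lambda\bar b$ for all $\bar b\in M$. Call an embedding $f:M\to N$ *elementary* if $(M,\bar a)\equiv_\lambda(N,f\bar a)$ for all $\bar a$.

Our first lemma adapts Vaught's theory of atomic and prime models.

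**Lemma 3.1.**

1. *If $M$ is atomic and $M\equiv_\lambda N$, then $M$ embeds elementarily in $N$. If $N$ is also atomic, then $M\cong N$.*
2. *An order that embeds elementarily in an atomic order is atomic.*
3. *Open intervals of an atomic order are atomic. If $\mathrm{SR}(L,\bar c)\le\lambda$, then every open interval of $L$ containing no entry of $\bar c$ is atomic.*

*Proof.* (1) Suppose $(M,\bar a)\equiv_\lambda(N,\bar b)$ and $x\in M$. Let $\delta$ witness atomicity for $\bar ax$, and choose $y$ with $(M,\bar ax)\equiv_\delta(N,\bar by)$.

For each $\varepsilon$ with $\delta\le\varepsilon<\lambda$, there is $x'$ with $(M,\bar ax')\equiv_\varepsilon(N,\bar by)$. Then $\bar ax'\equiv_\delta\bar ax$, so $\bar ax'\equiv_\lambda\bar ax$. It follows that $(M,\bar ax)\equiv_\lambda(N,\bar by)$. Iterating this step gives the embedding. If $N$ is atomic too, go back and forth.

(2) If $\delta$ witnesses atomicity for $f\bar a$, it does so for $\bar a$.

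(3) For the first assertion, let $L$ be the atomic order and let $\bar c$ be empty. Under either hypothesis, every $\bar a\in L$ has a $\delta<\lambda$ such that $\bar c\bar a\equiv_\delta\bar c\bar b$ implies $\bar c\bar a\equiv_\lambda\bar c\bar b$.

Let $I$ be the interval, and let $\bar e$ list its endpoints in $L$. Given $\bar a\in I$, take the $\delta$ belonging to $\bar e\bar a$. By (F2), $(I,\bar a)\equiv_\delta(I,\bar b)$ implies $\bar c\bar e\bar a\equiv_\delta\bar c\bar e\bar b$ in $L$. These tuples are then $\lambda$-equivalent, so $(I,\bar a)\equiv_\lambda(I,\bar b)$. ∎

For isomorphism in place of $\equiv_\delta$, the next lemma is a case of Lindenbaum's absorption theorem.

**Lemma 3.2.** *If $C\equiv_\delta E+C+C$, then $C\equiv_\delta C+C$.*

*Proof.* Put $X_m=E\cdot m+C\cdot(m+1)$. Repeated substitution into the first copy of $C$ gives
$$C\equiv_\delta X_m,\qquad C+C\equiv_\delta X_m+C. \tag{1}$$
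We prove $C\equiv_\eta C+C$ by induction on $\eta\le\delta$. Fix $\xi<\eta$ and a length $k$, and let $m=2k+2$.

A $k$-tuple in $X_m$ misses one of the displayed copies of $C$. Since $C\equiv_\xi C+C$, doubling that copy gives a $\xi$-equivalent tuple in $X_m+C$. Conversely, a $k$-tuple in $X_m+C$ misses two consecutive copies of $C$. Replacing them by one copy gives a $\xi$-equivalent tuple in $X_m$.

Given a $k$-tuple $\bar u\in C$, this observation and (1) provide tuples with
$$(C,\bar u)\le_\xi(X_m,\bar v)\equiv_\xi(X_m+C,\bar v')\le_\xi(C+C,\bar u').$$
The same argument works starting from a tuple in $C+C$. ∎

**Proof of Theorem 2.** Let $L$ be the order. By (F3), choose $\bar c$ with $\mathrm{SR}(L,\bar c)\le\lambda$. We will show:
$$\text{every }\bar c'\equiv_\lambda\bar c\text{ in }L\text{ is automorphic to }\bar c. \tag{2}$$
This suffices. For each tuple outside the orbit of $\bar c$, (2) and (F1) give a $\Pi_\lambda$ formula false of it and true of $\bar c$. The conjunction of these formulas defines the orbit. Thus $\mathrm{SR}(L)\le\lambda+1$ by (F4), and (F3) gives a $d\text{-}\Sigma_{\lambda+1}$ Scott sentence.

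Suppose $\bar c'$ is a counterexample to (2). The intervals cut out by $\bar c$ are atomic. By Lemma 3.1(1) and (F2), there is an elementary embedding $f:L\to L$ with $f\bar c=\bar c'$. Put $f(\pm\infty)=\pm\infty$. By (F2), each restriction $f:(a,b)\to(fa,fb)$ is elementary.

Each $x\in L\setminus f(L)$ partitions $L\cup\{\pm\infty\}$ into an initial and a final segment:
$$U_x=\{a:fa<x\},\qquad V_x=\{b:fb>x\}.$$

*Step 1. There is $x\in L\setminus f(L)$ such that $(fa,fb)$ is non-atomic for all $a\in U_x$ and $b\in V_x$.*

Suppose not. For each $c_i\notin f(L)$, choose $a_i\in U_{c_i}$ and $b_i\in V_{c_i}$ with $(fa_i,fb_i)$ atomic. Let $F$ be the finite set consisting of $\pm\infty$, the entries of $\bar c$, their preimages under $f$ where these exist, and all the $a_i,b_i$.

Let $u<v$ be consecutive in $F$. The interval $(u,v)$ contains no $c_i$, so it is atomic. The interval $(fu,fv)$ is atomic if it contains no $c_i$. If it contains some $c_i$, then $c_i\notin f(L)$ and $a_i\le u<v\le b_i$. In that case it is a subinterval of $(fa_i,fb_i)$, so it is again atomic.

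Lemma 3.1(1) now gives $(u,v)\cong(fu,fv)$. These isomorphisms combine to an automorphism agreeing with $f$ on $F$. It sends $\bar c$ to $\bar c'$, a contradiction.

Fix $x$ as in Step 1, and write $U=U_x$ and $V=V_x$.

*Step 2. We have $f(U)\subseteq U$ and $f(V)\subseteq V$.*

Suppose $a\in U$ and $fa\in V$. Then $a<fa$, so the intervals $I_t=(f^ta,f^{t+1}a)$ for $t\ge1$ are pairwise disjoint. By Step 1, $I_1$ is non-atomic. It embeds elementarily in each $I_t$, so no $I_t$ is atomic. But some $I_t$ contains no entry of $\bar c$, contradicting Lemma 3.1(3). The argument for $V$ is symmetric.

Reversing $L$ if necessary, assume $x\in V$. The points $x_t=f^tx$ then form an increasing sequence. Put $C=[x_0,x_1)$. By elementarity,
$$[x_t,x_{t+k})\equiv_\lambda C\cdot k\qquad\text{for all }t,k. \tag{3}$$

*Step 3. We have $C\cdot2\equiv_\lambda C\cdot4$.*

Fix $\delta<\lambda$. Since $x_0\equiv_\lambda x_2$, there is $y$ with $(L,y,x_0)\equiv_\delta(L,x_0,x_2)$. Thus $y<x_0$, and
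$$[f^my,x_m)\equiv_\delta C\cdot2\qquad\text{for all }m.$$

If $y\in V$, then $x_0<fy<x_1$. Hence
$$C=[x_0,fy)+[fy,x_1)\equiv_\delta[x_0,fy)+C+C.$$
Lemma 3.2 gives $C\equiv_\delta C\cdot2$, and so $C\cdot2\equiv_\delta C\cdot4$.

If $y\in U$, then $f^3y\in U$ by Step 2, so $f^4y<x_0$. Hence
$$C\cdot2\equiv_\delta[f^4y,x_4)\equiv_\delta[f^4y,x_0)+C\cdot2+C\cdot2.$$
Lemma 3.2, applied to $C\cdot 2$, again gives $C\cdot2\equiv_\delta C\cdot4$.

*Step 4. The contradiction.*

Choose $t$ so that $(x_t,x_{t+4})$ contains no entry of $\bar c$. By (3) and Step 3, the orders
$$J=[x_t,x_{t+4}),\qquad J_1=[x_t,x_{t+2}),\qquad J_2=[x_{t+2},x_{t+4})$$
are $\lambda$-equivalent. They remain so after deleting their first points, because being first is a $\Pi_1$ property. The resulting open intervals are atomic, hence isomorphic. Therefore $J=J_1+J_2\cong J+J$, contrary to the hypothesis. ∎

**Corollary 3.3.** *No scattered order has Scott complexity $\Sigma_{\lambda+2}$.*

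*Proof.* If $J$ is nonempty and $J\cong J+J$, then $J\cong J+J+J$. Choosing a point in the middle copy and recursing in the outer copies embeds $\mathbb Q$ in $J$. So a scattered order has no such convex subset, and Theorem 2 applies. ∎

## 4. Scattered examples

We first build three coloured orders at the bottom of the hierarchy. We then raise their ranks by a prescribed ordinal and remove the colours, preserving scatteredness at both steps. In this section the set of colours is identified with $\omega$.

### 4.1. Three coloured orders

Let $0$, $a_n$ and $b_n$ ($n\in\mathbb Z$) be distinct colours. Choose colours $e_n\in\{0\}\cup\{b_k:k\in\mathbb Z\}$, for $n\in\mathbb Z$, so that each colour in this set equals $e_n$ for arbitrarily large positive $n$. Writing a colour for a single point of that colour, put
$$A=\sum_{n\in\mathbb Z}(a_n+0),\qquad A'=\sum_{n\in\mathbb Z}(a_n+e_n),\qquad B=\sum_{n\in\mathbb Z}(b_n+0).$$
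Let $c$ be a new point of colour $0$, and define
$$P_1=B,\qquad P_2=A+\{c\}+B,\qquad P_3=A'+\{c\}+B.$$
These orders are scattered and have no endpoints.

**Lemma 4.1.**

1. *Each $P_k$ is rigid. Moreover, $\mathrm{SR}(P_1)=\mathrm{SR}(P_2,c)=\mathrm{SR}(P_3,c)=1$ and $\mathrm{SR}(P_2)\le2$.*
2. *For $k=2,3$ and every $\bar d\in P_k$, there are $c'\ne c$ and $\bar d'$ with $\bar dc\le_{k-2}\bar d'c'$.*

*Proof.* (1) The point of colour $a_n$ is determined by its colour. The point of $B$ of colour $b_n$ is determined by its colour together with, in $P_3$, the condition of lying above $c$. Every other point except $c$ is the only point between two of these. This gives $\Sigma_1$ definitions of all points, over $c$ when $k=2,3$.

The point $c$ is the only point without an immediate neighbour, so rigidity follows. In $P_2$, it is the only point above all points with colours $a_n$ and below all points with colours $b_n$. This is a $\Pi_1$ definition, so (F4) gives $\mathrm{SR}(P_2)\le2$.

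(2) Choose $c'\in B$ of colour $0$ below all entries of $\bar d$ in $B$. Obtain $\bar d'$ by replacing any occurrence of $c$ by $c'$. Then $\bar dc\le_0\bar d'c'$, which settles $k=2$.

For $k=3$, let $\bar v$ be any further tuple. Define a map on the entries of $\bar d'c'\bar v$ as follows. Fix those in $A'$ and those above $c'$. Send $c'$ to $c$. Send the entries in $[c,c')$, preserving order and colour, into $A'$ above all the entries already there. This is possible by the choice of $(e_n)$. The result is a partial isomorphism taking $\bar d'c'$ to $\bar dc$. Hence $\bar dc\le_1\bar d'c'$. ∎

### 4.2. Inflations

Let $M$ be a coloured order, identified with a subset of a coloured or pure order $N$. Call $N$ a *$\beta$-inflation* of $M$ if the following hold.

* **(I1)** Every automorphism of $N$ restricts to an automorphism of $M$.
* **(I2)** $\mathrm{SR}(N,\bar p)\le\beta+\mathrm{SR}(M,\bar p)$ for every $\bar p\in M$, including the empty tuple.
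* **(I3)** Every $\bar u\in N$ has a *support* $\bar a\in M$ with the following property. Whenever $\bar a\bar d\le_\eta\bar a'\bar d'$ in $M$, where $\eta\geq0$, there is $\bar u'$ with $\bar u\bar d\le_{\beta+\eta}\bar u'\bar d'$ in $N$. If $\bar a'=\bar a$, one can take $\bar u'=\bar u$.

A $\gamma$-inflation of a $\beta$-inflation is a $(\gamma+\beta)$-inflation. For (I3), take a support of a support.

**Lemma 4.2.** *Let $\theta\ge2$, and let $N_k$ be a $\theta$-inflation of $P_k$. Then $N_1,N_2,N_3$ have Scott complexities $\Pi_{\theta+2}$, $d\text{-}\Sigma_{\theta+2}$ and $\Sigma_{\theta+3}$ respectively.*

*Proof.* By (I2) and Lemma 4.1,
$$\mathrm{pSR}(N_k)\le\theta+1,\qquad \mathrm{SR}(N_1)\le\theta+1,\qquad \mathrm{SR}(N_2)\le\theta+2.$$
By (F3), Scott sentences of the stated forms exist.

Let $\bar u\in N_k$ have support $\bar a$. Choose distinct $x,x'\in B$ of colour $0$ above $\bar a$. Then $\bar ax\equiv_0\bar ax'$, so $\bar ux\equiv_\theta\bar ux'$ by (I3). By (I1) and rigidity, $x$ and $x'$ are not automorphic. Hence $\mathrm{SR}(N_k,\bar u)>\theta$. As $\bar u$ was arbitrary, no $N_k$ has a $\Sigma_{\theta+2}$ Scott sentence.

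Now let $k\in\{2,3\}$ and $\eta=k-2$. Suppose a $\Sigma_{\theta+\eta+1}$ formula defines the orbit of $c$ in $N_k$. Then $c$ satisfies a disjunct $\exists\bar y\,\psi(\bar y,c)$ with $\psi\in\Pi_{\theta+\eta}$. Let $\bar u$ be a witness. Apply Lemma 4.1(2) to a support of $\bar u$, and then apply (I3). This gives $c'\in P_k\setminus\{c\}$ and $\bar u'$ with $\bar uc\le_{\theta+\eta}\bar u'c'$. So $c'$ satisfies the formula, contradicting (I1) and rigidity.

Thus $N_2$ has no $\Pi_{\theta+2}$ Scott sentence and $N_3$ has no $\Pi_{\theta+3}$ Scott sentence. ∎

### 4.3. Raising the rank by any ordinal

Multiplication by $\mathbb Z^\beta$, as used in [GR], shifts complexity by $2\beta$. We colour $\mathbb Z^\beta$ so that the shift is $\beta$.

Fix $w:\mathbb Z\setminus\{0\}\to\omega$ such that:

* each colour occurs at infinitely many positive and infinitely many negative integers;
* $w(-1)=w(1)=1$;
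* $2,3$ is the only pair of consecutive integers both coloured $0$.

Let $\mathbb Z^\beta$ be the set of finitely supported functions $\beta\to\mathbb Z$, compared at the greatest place where they differ. This is the usual scattered order $\mathbb Z^\beta$.

For a coloured order $M$, let $T^\beta M$ be $\mathbb Z^\beta\times M$, ordered first by the $M$-coordinate. Give $(0,m)$ the colour of $m$, and identify it with $m$. For $x\ne0$, give $(x,m)$ the colour $w(x(i))$, where $i$ is the *least* element of the support of $x$.

Splitting $x$ into its lower and upper coordinates gives
$$T^{\beta+\gamma}M=T^\beta(T^\gamma M). \tag{4}$$
If $M$ is scattered without endpoints, then so is $T^\beta M$.

**Proposition 4.3.** *$T^\beta M$ is a $\beta$-inflation of $M$.*

*Proof.* We prove two claims, each for all $M$ simultaneously.

*Claim 1. For $x\in\mathbb Z^\beta$, there is a $\Sigma_{\beta+1}$ formula $\rho^\beta_x(u,v)$, independent of $M$, that defines $\{(m,(x,m)):m\in M\}$ in $T^\beta M$.*

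First note a consequence of the claim at $\beta$. The substructure $M$ is defined by $\rho^\beta_0(u,u)$. So for $\eta\geq1$, relativization turns a $\Sigma_\eta$ formula about $M$ into a $\Sigma_{\beta+\eta}$ formula about $T^\beta M$.

We use induction on $\beta$. The case $\beta=0$ is trivial. For $\beta=1$, a point belongs to $M$ exactly when its second and third successors both have colour $0$. This condition is $\Sigma_2$, as is the statement that $v$ lies at a given finite signed distance from $u$.

For $\beta+1$, write $x=(x',n)$ and use $T^{\beta+1}M=T^\beta(T^1M)$. The required formula is
$$\exists z\,\big[\,u,z\in T^1M\ \wedge\ T^1M\models\rho^1_n(u,z)\ \wedge\ \rho^\beta_{x'}(z,v)\,\big].$$
It is $\Sigma_{\beta+2}$ by the consequence just noted.

Let $\beta$ be a limit. By (4), for $\gamma<\beta$ the formula $\rho_0^\gamma(u,u)$ says that all coordinates of $u$ below $\gamma$ vanish. Thus the $\Pi_\beta$ formula $\bigwedge_{\gamma<\beta}\rho_0^\gamma(u,u)$ defines $M$. Conjoin it with $\rho^\gamma_{x\restriction\gamma}(u,v)$ for some $\gamma<\beta$ above the support of $x$. This proves Claim 1.

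*Claim 2. Suppose $\bar a\le_\eta\bar b$ in $M$. Let $g$ be the map $\bar a\mapsto\bar b$, and put $\hat g(x,m)=(x,gm)$. Then $\bar u\le_{\beta+\eta}\hat g\bar u$ for every tuple $\bar u$ in the domain of $\hat g$.*

For fixed $\beta$, the case $\eta=0$ implies the others, by induction on $\eta$. Indeed, let $\eta>0$, $\xi<\beta+\eta$ and $\bar v\in T^\beta M$. Choose $\eta'<\eta$ with $\xi\le\beta+\eta'$. Let $\bar d$ list the $M$-coordinates of $\bar v$, and choose $\bar e$ with $\bar b\bar d\le_{\eta'}\bar a\bar e$. The induction hypothesis gives $\bar v'$ with $(\hat g\bar u)\bar v\le_{\beta+\eta'}\bar u\bar v'$, as required.

We prove the case $\eta=0$ by induction on $\beta$. It is trivial for $\beta=0$.

For $\beta=1$, consider corresponding intervals cut out by $\bar u$ and $\hat g\bar u$. Either they are isomorphic, or each contains an infinite initial or final segment of a copy of $\mathbb Z$. In the latter case both embed every finite coloured order, so they are $1$-equivalent. Now apply (F2).

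For $\beta+1$, the case just proved shows that the lift of $g$ to $T^1M$ takes each tuple to a $\le_1$-larger tuple. Apply the claim for $\beta$, with $\eta=1$, to $T^1M$.

For limit $\beta$ and $\gamma<\beta$, write $T^\beta M=T^\gamma M'$ using (4). The restriction of $\hat g$ to $M'$ is a partial isomorphism. By induction, $\bar u\le_\gamma\hat g\bar u$. Since this holds for all $\gamma<\beta$, Claim 2 follows.

Claim 1 gives (I1). Claim 2 gives (I3), with the $M$-coordinates of $\bar u$ as its support.

For (I2), consider a tuple $((x_i,m_i))_i$, and let $\varphi$ define the orbit of $\bar m$ in $(M,\bar p)$. Automorphisms of $M$ extend to $T^\beta M$. So the orbit of the tuple over $\bar p$ is defined by
$$\exists\bar y\in M\ \Big[M\models\varphi(\bar y,\bar p)\ \wedge\ \bigwedge_i\rho^\beta_{x_i}(y_i,v_i)\Big].$$
If $\varphi$ is $\Sigma_\eta$ with $\eta\geq1$, this formula is $\Sigma_{\beta+\eta}$. ∎

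### 4.4. Removing the colours

A *block* of a pure order is an equivalence class under the relation of being at finite distance.

Let $M$ be a nonempty scattered coloured order without endpoints. Form a pure order $DM$ as follows. Replace each point $m$ of colour $j$ by a chain $F_m$ of $j+1$ points. Whenever $m'$ is the immediate successor of $m$, insert a copy $Z_{m,m'}$ of $\mathbb Z$ between $F_m$ and $F_{m'}$. Identify $m$ with the first point of $F_m$.

The order $DM$ is a scattered sum of scattered orders, so it is scattered. Every nontrivial closed interval of $M$ contains an adjacent pair. Hence an inserted copy of $\mathbb Z$ lies between any two of the $F_m$, and the inserted copies are coinitial and cofinal in $DM$. It follows that the blocks of $DM$ are exactly the $F_m$ and the $Z_{m,m'}$.

**Proposition 4.4.** *$DM$ is a $2$-inflation of $M$.*

*Proof.* Automorphisms preserve finite blocks and their sizes, which gives (I1).

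For $\bar u\in DM$, let its support $\bar a$ list every $m$ such that $F_m$ meets $\bar u$, and both $m$ and $m'$ whenever $Z_{m,m'}$ meets $\bar u$.

*Proof of (I2).* Adjacency is $\Pi_1$, and having no immediate predecessor or no immediate successor is $\Pi_2$. So being the first point of a block of size $j+1$ is $\Sigma_3$. Taking disjunctions over colours, we see that $M$, each of its colours, and the complement in $M$ of each colour are $\Sigma_3$-definable. Thus, for $\eta\geq1$, $\Sigma_\eta$ formulas about $M$ translate into $\Sigma_{2+\eta}$ formulas about $DM$.

Every automorphism of $M$ extends to $DM$, and the inserted copies of $\mathbb Z$ can be translated independently. Hence $\bar u'$ is in the orbit of $\bar u$ over $\bar p$ exactly when there is $\bar a'$ in the orbit of $\bar a$ in $(M,\bar p)$ such that:

* if $u_i\in F_m$, then $u_i'$ has the same position in the corresponding finite block;
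* if $u_i\in Z_{m,m'}$, then $u'_i$ lies between the two corresponding finite blocks;
* if $u_i,u_j$ lie in the same copy of $\mathbb Z$, then $u'_i,u'_j$ are at the same signed distance as $u_i,u_j$.

The sizes of the finite blocks involved are fixed, so these three conditions are $\Sigma_2$ in $\bar a'\bar u'$. This proves (I2).

*Proof of (I3).* A *block map* is an order-preserving partial map of $DM$ whose domain is a finite union of blocks, each of which is mapped onto a block. We first show:
$$\bar u\le_2h\bar u\quad\text{for every block map }h\text{ and every }\bar u\in\operatorname{dom}h. \tag{5}$$

Given $\bar v$, enlarge it so that every finite interval cut out by $(h\bar u)\bar v$ is empty. We define an order-preserving map $r$ on the entries of this tuple. On entries in $\operatorname{ran}h$, use $h^{-1}$.

The other entries lie in gaps of $\operatorname{ran}h$, that is, between consecutive blocks of the range or beyond its ends. Treat each gap separately. If the corresponding gap of $\operatorname{dom}h$ contains a copy of $\mathbb Z$, send the entries to consecutive points of that copy. Otherwise, one of the blocks bounding the corresponding gap is a copy of $\mathbb Z$. Send the entries to consecutive points of that block, far enough towards the gap to be beyond all points already used in the block.

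The map $r$ preserves adjacency. So each interval cut out by $(h\bar u)\bar v$ is either infinite, or empty with an empty counterpart. By (F2), $(h\bar u)\bar v\le_1\bar u\,(r\bar v)$. This proves (5).

Let $g:\bar a\mapsto\bar b$ be a partial isomorphism of $M$. A *lift* of $g$ is a block map that sends $F_m$ onto $F_{gm}$ for $m\in\bar a$, and whose domain consists of these $F_m$ and all $Z_{m,m'}$ with $m,m'\in\bar a$. Lifts exist, because a copy of $\mathbb Z$ lies between any two finite blocks. We claim:
$$\text{if }\bar a\le_\eta\bar b\text{ and }h\text{ lifts }g,\text{ then }\bar u\le_{2+\eta}h\bar u\text{ for all }\bar u\in\operatorname{dom}h. \tag{6}$$

For $\eta=0$ this is (5). For $\eta\ge1$, the map $g$ preserves adjacency, so $h$ maps $Z_{m,m'}$ onto $Z_{gm,gm'}$. Given $\xi<2+\eta$ and $\bar v$, choose $\eta'<\eta$ with $\xi\le2+\eta'$. Let $\bar d$ be the support of $\bar v$, and choose $\bar e$ with $\bar b\bar d\le_{\eta'}\bar a\bar e$. Then $h^{-1}$ extends to a lift $h'$ of $\bar b\bar d\mapsto\bar a\bar e$. By induction, $(h\bar u)\bar v\le_{2+\eta'}\bar u\,(h'\bar v)$. This proves (6).

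For (I3), apply (6) to a lift of $\bar a\bar d\mapsto\bar a'\bar d'$. If $\bar a'=\bar a$, choose the lift to be the identity on the blocks meeting $\bar u$. ∎

### 4.5. Proof of Theorem 1

Every $\theta\ge2$ has the form $2+\beta$. By Propositions 4.3 and 4.4, the pure scattered order $DT^\beta P_k$ is a $\theta$-inflation of $P_k$. Lemma 4.2 therefore realizes
$$\Pi_{\theta+2},\qquad d\text{-}\Sigma_{\theta+2},\qquad\Sigma_{\theta+3}\qquad\text{for all }\theta\ge2.$$
For example, $DP_3$ has complexity $\Sigma_5$.

The remaining listed complexities have known scattered examples. The ordinals $\omega$, $\omega\cdot2$, $\omega^\lambda$ and $\omega^\lambda\cdot2$ realize $\Pi_3$, $d\text{-}\Sigma_3$, $\Pi_{\lambda+1}$ and $d\text{-}\Sigma_{\lambda+1}$. The cases $\Pi_\lambda$ and $\Sigma_{\lambda+1}$ are in [GR] and [GHH] respectively.

Conversely, a linear order with a $\Sigma_3$ Scott sentence has only finitely many adjacent pairs [GR], whereas an infinite scattered order has infinitely many. This excludes $\Sigma_3$ and all lower complexities. The complexity $\Sigma_4$ is excluded by [GHH], and $\Sigma_{\lambda+2}$ by Corollary 3.3. No structure has complexity $\Sigma_\lambda$ or $d\text{-}\Sigma_\lambda$ [AGHT]. ∎

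## 5. Computable orders of high rank

In this section, $\lambda=\omega_1^{CK}$.

The construction in [GHH] places increasingly similar orders along $\mathbb Z$, for instance according to a $p$-adic valuation. It uses a sequence cofinal in $\lambda$, which is not available effectively here. We keep the idea of translations that almost preserve the structure, but replace $\mathbb Z$ by a group whose valuation takes values in the Harrison order.

### 5.1. Ingredients

We use the following result of Harrison-Trainor, Igusa and Knight [HIK, Lemma 2.5 and the discussion in §§1–2], which builds on [CKM].

> There are a computable order $H$ of type $\lambda\cdot(1+\mathbb Q)$, a computable tree $\mathcal T_\infty$, and uniformly computable trees $(\mathcal T_i)_{i\in H}$ with the following properties. The tree $\mathcal T_\infty$ has Scott rank $\lambda$, and the conjunction of its computable infinitary theory is a Scott sentence. If the predecessors of $i$ have ordinal type $\alpha$, then $\mathcal T_i$ has computable Scott rank and $\mathcal T_i\equiv_\alpha\mathcal T_\infty$. For all other $i$, $\mathcal T_i\cong\mathcal T_\infty$.

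In particular, all these trees have $\Pi_\lambda$ Scott sentences.

The Friedman–Stanley embedding into linear orders is a computable operator that preserves and reflects isomorphism. By [GR], it preserves the property of having a $\Pi_\lambda$ Scott sentence. By (F5), it preserves $\equiv_\alpha$. Applying it to the trees gives uniformly computable linear orders $S_i$, for $i\in H\cup\{\infty\}$, such that:

* **(S1)** Each $S_i$ has a $\Pi_\lambda$ Scott sentence $\sigma_i$.
* **(S2)** For every $\delta<\lambda$ there is $i\in H$ such that $S_i\not\cong S_\infty$ and $S_j\equiv_\delta S_\infty$ for all $j\ge i$.

Here $\infty$ lies above all of $H$.

The next lemma allows us to work with coloured orders.

**Lemma 5.1.** *For every computable coloured order $M$, there is a computable pure order $\widetilde M$ with the following property. For $\alpha\ge\omega$ and $\Gamma\in\{\Sigma_\alpha,\Pi_\alpha,d\text{-}\Sigma_\alpha\}$, $M$ has a $\Gamma$ Scott sentence if and only if $\widetilde M$ does.*

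*Proof.* Code the colours by natural numbers. Put $\widetilde M=\sum_{m\in M}(\mathbb Z+F_m+\mathbb Z)$, where $F_m$ has $j+1$ points if $m$ has colour $j$. The finite blocks are exactly the $F_m$. So $M$ is recovered uniformly by $\Sigma_3$ formulas, as in Proposition 4.4, and the computable operator $M\mapsto\widetilde M$ preserves and reflects isomorphism.

By (F5), a $\Gamma$ Scott sentence for $\widetilde M$ pulls back to a $\Gamma$ sentence. Its conjunction with the $\Pi_2$ axioms for coloured orders is a Scott sentence for $M$.

Conversely, the orders of the form $\widetilde M$ are axiomatized by a sentence of finite level, which says:

* every block is finite or of type $\mathbb Z$;
* every finite block is immediately preceded and followed by blocks of type $\mathbb Z$;
* every block of type $\mathbb Z$ is adjacent to exactly one finite block.

Conjoin this with the translation of a $\Gamma$ Scott sentence for $M$. The result is in $\Gamma$, since $2+\alpha=\alpha$. ∎

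### 5.2. A skeleton of low rank

Let $G$ be the group of finitely supported functions $H\to\mathbb Z$. For $x\ne0$, let $v(x)$ be the least element of its support, and define its *leading term* to be $\operatorname{lt}(x)=(v(x),x(v(x)))$. Put $v(0)=\infty$. Write $x|i$ for the restriction of $x$ to $\{j\in H:j\le i\}$.

Let $X$ consist of the elements of $G$, called *leaves* and coloured $\infty$, together with all functions $x|i$, coloured $i$. If two elements of $X$ disagree on their common domain, compare them at the least place where they disagree. Otherwise, put the one with the smaller domain first.

This is a computable coloured order. The group $G$ acts on it by translations, which are automorphisms.

Two properties follow directly from the definition.

* **(X1)** For a leaf $x$, the point $x|i$ is the greatest point of colour $i$ below $x$.
* **(X2)** For leaves $x<y$, the points $s$ of colour $i$ between them are those with $x|i<s\le y|i$. There are none if $i<v(y-x)$, exactly $(y-x)(i)$ if $i=v(y-x)$, and infinitely many if $i>v(y-x)$.

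By (X2), each of the relations $\operatorname{lt}(y-x)=(i,n)$ and $v(y-x)=i$ on leaves is $\Sigma_2$-definable.

**Lemma 5.2.** *$\mathrm{SR}(X)\le2$. Hence $(X,0)$ has a $\Pi_3$ Scott sentence.*

*Proof.* Suppose that a nonempty finite injection $x_k\mapsto y_k$ between leaves preserves leading terms of differences. Given a new leaf $x$, choose $k$ maximizing $v(x-x_k)$, and put $y=y_k+(x-x_k)$. For $l\ne k$,
$$x-x_l=(x-x_k)+(x_k-x_l),\qquad y-y_l=(x-x_k)+(y_k-y_l).$$
Corresponding summands have the same leading terms. These terms do not cancel, since that would give $v(x-x_l)>v(x-x_k)$. Hence $\operatorname{lt}(x-x_l)=\operatorname{lt}(y-y_l)$.

By back-and-forth, the finite map extends to a permutation $\pi$ of $G$ preserving leading terms of differences. Equality and order between points of the forms $x$, $x|i$ and $y$, $y|j$ are determined by their colours and by $\operatorname{lt}(y-x)$. So $\pi$ extends to an automorphism of $X$ by $x|i\mapsto(\pi x)|i$.

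Orbits of tuples of leaves are therefore $\Sigma_2$-definable. Every tuple consists of leaves and restrictions of leaves, and restriction is $\Pi_1$-definable by (X1). Thus all orbits are $\Sigma_2$-definable. This remains true after naming $0$, so (F3) gives the last assertion. ∎

### 5.3. Proof of Theorem 3

Obtain $M$ from $X$ by inserting a copy of $S_{v(x)}$ immediately after each leaf $x$. Give all inserted points a new colour $*$. Then $M$ is a computable coloured order.

Say that a $*$-point is *attached to* $x$ if $x$ is the greatest non-$*$ point below it. This is a $\Pi_1$ relation.

*$M$ has a $\Sigma_{\lambda+1}$ Scott sentence.* The following conditions on a coloured order with a named point $c$ characterize $(M,0)$.

1. The point $c$ is not a $*$-point, and the non-$*$ points with $c$ named form a copy of $(X,0)$.
2. Every $*$-point is attached to a leaf.
3. For each $i\in H\cup\{\infty\}$ and each leaf $x$ with $v(x-c)=i$, the points attached to $x$ form a nonempty model of $\sigma_i$.

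The first two conditions have finite level, by Lemma 5.2. In the third, the hypothesis on $x$ is $\Sigma_2$, and relativizing $\sigma_i$ to a $\Pi_1$-definable set leaves it $\Pi_\lambda$. So the conjunction of the three conditions is $\Pi_\lambda$. Quantifying existentially over $c$ gives a $\Sigma_{\lambda+1}$ Scott sentence for $M$.

*$M$ has no $\Pi_{\lambda+1}$ Scott sentence.* Fix $\delta<\lambda$ and take $i$ as in (S2). Let $e\in G$ have value $1$ at $i$ and value $0$ elsewhere.

If $v(x)<i$, then $v(x+e)=v(x)$. Otherwise, both $v(x)$ and $v(x+e)$ are at least $i$. In either case,
$$S_{v(x)}\equiv_\delta S_{v(x+e)}.$$
View $M$ as a sum indexed by $X$. Translation by $e$ is an automorphism of $X$, so (F2) gives $(M,0)\equiv_\delta(M,e)$.

However, $0$ and $e$ are not automorphic in $M$, since the orders attached to them are $S_\infty$ and $S_i$. Thus the orbit of $0$ is not $\Sigma_\delta$-definable for any $\delta<\lambda$. So $\mathrm{SR}(M)>\lambda$, and (F3) excludes a $\Pi_{\lambda+1}$ Scott sentence.

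Hence $M$ has Scott complexity $\Sigma_{\lambda+1}$. By Lemma 5.1, so does the computable linear order $\widetilde M$.

*The complexity $d\text{-}\Sigma_{\lambda+1}$.* Let $R$ be a computable linear order of complexity $\Pi_{\lambda+1}$, as provided by [GR]. Give all its points one further new colour, and form $M+R$.

The two summands are quantifier-free definable. Relativize their Scott sentences, and add the coloured-order axioms and the statement that the new colour forms a final segment. This gives a $d\text{-}\Sigma_{\lambda+1}$ Scott sentence for $M+R$.

By (F5), a $\Pi_{\lambda+1}$ Scott sentence for $M+R$ would pull back along $Y\mapsto Y+R$ to give one for $M$. Likewise, a $\Sigma_{\lambda+1}$ Scott sentence would pull back along $Y\mapsto M+Y$ to give one for $R$. Both are impossible.

So $M+R$ has complexity $d\text{-}\Sigma_{\lambda+1}$. By Lemma 5.1, so does the computable linear order $\widetilde{M+R}$. ∎
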